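\documentclass[11pt]{article}

\usepackage[english]{babel}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[all]{xy}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\title{Fibered Multiderivators as Ordinary Fibrations of Multicategories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{THM}{Theorem}[section]
\newtheorem{MAIN}[THM]{Main theorem}
\newtheorem{LEMMA}[THM]{Lemma}
\newtheorem{DEF}[THM]{Definition}
\newtheorem{PROP}[THM]{Proposition}
\theoremstyle{definition}
\newtheorem{EX}[THM]{Example}
\newtheorem{REM}[THM]{Remark}
\newtheoremstyle{bare}{}{}{\normalfont}{}{\bfseries}{.}{.5em}{\thmnumber{#2}}
\theoremstyle{bare}
\newtheorem{PAR}[THM]{}

\newcommand{\DD}{\mathbb{D}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\SSS}{\mathbb{S}}
\newcommand{\Dcor}{\operatorname{Dia}^{\mathrm{cor}}}
\DeclareMathOperator{\Dia}{Dia}
\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator{\Hom}{Hom}
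\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\pr}{pr}

\begin{document}

\maketitle

{\footnotesize {\em Keywords:} derivators, fibered multiderivators, correspondences of diagrams, (op)fibrations of multicategories}

\section*{Abstract}

We give a short, self-contained proof of H\"ormann's theorem that left (resp.\@ right) fibered multiderivators are the morphisms of pre-multiderivators which induce a 1-opfibration (resp.\@ 1-fibration) on 2-multicategories of correspondences of diagrams. We discard the 2-morphisms and allow correspondences with arbitrary input legs. In the resulting ordinary multicategory, each axiom of a fibered multiderivator is an instance of the universal property of a (co)Cartesian morphism. Both the left and the right case are proved. An example shows that the right case needs a consistent convention on 0-ary morphisms.

\tableofcontents

\section*{Introduction}

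\subsection*{Fibered multiderivators and correspondences}

Let $p\colon \DD \to \SSS$ be a left fibered multiderivator \cite{HorFib}, for instance a monoidal derivator over the final base. It has three kinds of operations: restrictions $\alpha^*$ and left Kan extensions $\beta_!$ along functors between diagrams, and push-forwards $f_\bullet$ along multimorphisms of the base. They combine to functors
\[ \beta_!\, f_\bullet(\alpha_1^*-, \dots, \alpha_n^*-), \]
indexed by correspondences
\[ \xymatrix{ I_1 \times \cdots \times I_n && A \ar[ll]_-{(\alpha_1, \dots, \alpha_n)} \ar[r]^-{\beta} & J } \]
equipped with a multimorphism $f$ of $\SSS(A)$. H\"ormann \cite{HorSix} arranges those correspondences in which $(\alpha_1, \dots, \alpha_n)$ is a fibration and $\beta$ is an opfibration into a 2-multicategory $\Dcor(\SSS)$. His main theorem \cite[6.12]{HorSix} is the equivalence of (a) and (b) below. We add a third condition. It concerns the {\em ordinary} multicategory $\Span(\SSS)$ of correspondences in which $\beta$ is an opfibration and the $\alpha_k$ are arbitrary.

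\vspace{0.2cm}

{\bf Main theorem \ref{MAINTHM}.} {\em Let $p\colon \DD \to \SSS$ be a strict morphism between pre-multiderivators which satisfy (Der1) and (Der2). The following are equivalent:
\begin{enumerate}
\item[(a)] $p$ is a left (resp.\@ right) fibered multiderivator;
\item[(b)] $\Dcor(\DD) \to \Dcor(\SSS)$ is a 1-opfibration (resp.\@ 1-fibration) of 2-multicategories;
\item[(c)] $\Span(\DD) \to \Span(\SSS)$ is an opfibration (resp.\@ fibration) of multicategories.
\end{enumerate}}

In the right case, 0-ary morphisms have to be treated alike in the axiom (FDer5 right) and in the definition of ``Cartesian''. One may admit them in both places or in neither, and the proof covers both choices (cf.\@ \ref{ARITY}). If they are admitted only in the second place, then (a) does not imply (b) (cf.\@ Example~\ref{COUNTER}).

\subsection*{The role of the third condition}

The natural correspondences, such as $J \leftarrow I = I$ for a restriction or $I \times I \leftarrow I = I$ for a tensor product, are in general not 1-morphisms of $\Dcor(\SSS)$. In \cite{HorSix} they are replaced by isomorphic ones, so that relations among them hold only up to 2-isomorphism. To derive the axioms, the 1-opfibration is then pulled back along pseudo-functors and straightened to a pseudo-functor with values in categories. The latter is applied to a list of adjunctions and invertible exchange 2-morphisms \cite[Lemma~6.7]{HorSix}, whose verification is left to the reader. The proof is written out for the left case.

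These constructions are not needed here. The natural correspondences do belong to $\Span(\SSS)$, and the axioms can be read off from their lifts. The passage from (b) to (c) comes down to one observation, common to the left and the right case: a certain fiber product of diagrams is a reflective subcategory of another (Proposition~\ref{REPLACE}).

\subsection*{Overview}

Sections~\ref{SECAX} and \ref{SECCOR} contain the definitions and dispose of the 2-morphisms. In Section~\ref{SECREFL} an elementary lemma on reflective subcategories yields both the implication (b)~$\Rightarrow$~(c) and base change. The theorem is proved in Section~\ref{SECMAIN}, and 0-ary morphisms are discussed in Section~\ref{SECNULL}.

We use the definitions of \cite{HorFib, HorSix}, but none of their results. Several ideas are nevertheless taken from there. The lift used for (a)~$\Rightarrow$~(b) is H\"ormann's, and in the left case we invoke the same axioms as he does. Replacing a correspondence by a comma category also occurs in \cite[\S\S 4--5]{HorSix}. Checking the universal property of a lifted span directly is in the spirit of Barwick's unfurling construction \cite{Bar17, HHLN23, CLR25}. What appears to be new is condition (c), together with the proofs of (b)~$\Rightarrow$~(c)~$\Rightarrow$~(a). The extension of the theorem to pre-2-multiderivators \cite{HorDer} is not considered.

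\section{Fibered multiderivators}\label{SECAX}

We recall the axioms of \cite[\S 1.3]{HorFib}, writing them as bijections between sets of morphisms. For background on (op)fibrations of multicategories see \cite{Her00, Her04}.

\begin{PAR}\label{TESTS}
Multicategories have morphisms of all arities $n \ge 0$. Given a functor of multicategories, $\Hom_f$ denotes the set of morphisms over $f$. Morphisms over an identity are called {\bf vertical}. A morphism $\rho \in \Hom_f(E_1, \dots, E_n; F)$ is {\bf coCartesian} if the maps
\begin{equation}\label{eqcocart}
- \circ_i \rho\colon\ \Hom_g(F_1, \dots, F, \dots, F_m; G) \to \Hom_{g \circ_i f}(F_1, \dots, E_1, \dots, E_n, \dots, F_m; G)
\end{equation}
are bijective for all $g$, all $i$, and all objects for which they make sense. It is {\bf Cartesian at the $i$-th slot} if all the maps
\begin{equation}\label{eqcart}
\rho \circ_i -\colon\ \Hom_g(G_1, \dots, G_m; E_i) \to \Hom_{f \circ_i g}(E_1, \dots, G_1, \dots, G_m, \dots, E_n; F)
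\end{equation}
are bijective. When we use one of these conditions for a particular $g$, we say that we {\bf test $\rho$ against $g$}. The functor is an {\bf opfibration} if every $f$ has a coCartesian lift with arbitrarily prescribed sources. It is a {\bf fibration} if every $f$ has, for every $i$, a lift which is Cartesian at the $i$-th slot, the target and the other sources being arbitrarily prescribed.
\end{PAR}

\begin{PAR}
Let $\Dia$ be a diagram category as in \cite[\S 4]{HorSix}. In particular it is a full sub-2-category of small categories which contains the final category $\cdot$ and is closed under finite coproducts, fiber products and comma categories. (The last follows from closure under slices and Grothendieck constructions.) As there, fiber products are taken to be strictly associative, and $I \times_J J = I = J \times_J I$.

For $\alpha\colon I \to J$ and $\beta\colon K \to J$, the comma category $I \times_{/J} K$ has objects $(i, k, \alpha(i) \to \beta(k))$. Its projection to $I$ is a fibration and its projection to $K$ is an opfibration. Any functor to $\cdot$ is denoted by $\pi$.

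A {\bf pre-multiderivator} $\DD$ is a strict 2-functor from $\Dia$ to multicategories, contravariant in functors and covariant in natural transformations. Thus $\mu\colon \alpha \Rightarrow \beta$ gives morphisms $\mu_X\colon \alpha^*X \to \beta^*X$ with
\begin{equation}\label{eqnat}
\mu_Y \circ \alpha^*\rho = \beta^*\rho \circ (\mu_{X_1}, \dots, \mu_{X_n}) \qquad \text{for } \rho \in \Hom(X_1, \dots, X_n; Y).
\end{equation}
Axiom (Der1) says that $\DD(I \amalg J) \to \DD(I) \times \DD(J)$ is an equivalence and that $\DD(\emptyset)$ is not empty. It will play no role. Axiom (Der2) says that a 1-ary morphism $h$ of $\DD(I)$ is invertible as soon as $i^*h$ is invertible for all $i \in I$.
\end{PAR}

\begin{PAR}\label{AXIOMS}
From now on $p\colon \DD \to \SSS$ is a strict morphism between pre-multiderivators satisfying (Der1) and (Der2). Consider $\alpha\colon I \to J$, an object $S \in \SSS(J)$, and an object $X \in \DD(I)$ over $\alpha^*S$. A {\bf unit} for $\alpha$ consists of an object $E$ over $S$ and a vertical morphism $\eta\colon X \to \alpha^*E$ such that
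\[ \Hom_{\id}(E; G) \to \Hom_{\id}(X; \alpha^*G), \qquad h \mapsto \alpha^*h \circ \eta, \]
is bijective for all $G$ over $S$. One then writes $E = \alpha_!X$. A {\bf counit} $\varepsilon\colon \alpha^*E \to X$, with $E = \alpha_*X$, is defined dually.

The morphism $p$ is a {\bf left fibered multiderivator} if the following holds for all $\alpha$, $S$, $X$, and all choices of the other objects that occur.
\begin{description}
\item[(FDer0 left)] Each $\DD(J) \to \SSS(J)$ is an opfibration, and $\alpha^*$ preserves coCartesian morphisms.
\item[(FDer3 left)] There is a unit $\eta\colon X \to \alpha^*E$.
\item[(FDer4 left)] For $j \in J$, let $\iota\colon I \times_{/J} j \to I$ and $\mu\colon \alpha\iota \Rightarrow j\pi$ be the canonical data. Then the following map is bijective:
\[ \Hom_{\id}(j^*E; G) \to \Hom_{\mu_S}(\iota^*X; \pi^*G), \qquad h \mapsto \pi^*h \circ \mu_E \circ \iota^*\eta. \]
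\item[(FDer5 left)] If $\alpha$ is an opfibration and $\xi$ is a morphism of\footnote{In the arXiv text of \cite{HorFib}, both versions of (FDer5) have $\SSS(\cdot)$ at this place. The formulas stated there require $\SSS(J)$, and this is how the axiom is applied in \cite{HorSix}.} $\SSS(J)$ with $i$-th source $S$, then $h \mapsto \alpha^*h \circ_i \eta$ is a bijection
\[ \Hom_\xi(E_1, \dots, E, \dots, E_m; G) \to \Hom_{\alpha^*\xi}(\alpha^*E_1, \dots, X, \dots, \alpha^*E_m; \alpha^*G). \]
\end{description}
It is a {\bf right fibered multiderivator} if the following holds.
\begin{description}
\item[(FDer0 right)] Each $\DD(J) \to \SSS(J)$ is a fibration. If $\alpha$ is an opfibration, then $\alpha^*$ preserves Cartesian morphisms at each slot.
\item[(FDer3 right)] There is a counit $\varepsilon\colon \alpha^*E \to X$.
\item[(FDer4 right)] For $j \in J$, let $\iota\colon j \times_{/J} I \to I$ and $\mu\colon j\pi \Rightarrow \alpha\iota$ be the canonical data. Then the following map is bijective:
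\[ \Hom_{\id}(G; j^*E) \to \Hom_{\mu_S}(\pi^*G; \iota^*X), \qquad h \mapsto \iota^*\varepsilon \circ \mu_E \circ \pi^*h. \]
\item[(FDer5 right)] If $\xi$ is a morphism of $\SSS(J)$ with target $S$, then $h \mapsto \varepsilon \circ \alpha^*h$ is a bijection
\[ \Hom_\xi(G_1, \dots, G_m; E) \to \Hom_{\alpha^*\xi}(\alpha^*G_1, \dots, \alpha^*G_m; X). \]
\end{description}
In \cite{HorFib}, (FDer4) and (FDer5) are phrased as the invertibility of the exchange morphisms
\begin{align*}
\pi_!(\mu_S)_\bullet\iota^*X &\to j^*\alpha_!X, &
\alpha_!(\alpha^*\xi)_\bullet(\alpha^*-, \dots, X, \dots, \alpha^*-) &\to \xi_\bullet(-, \dots, \alpha_!X, \dots, -), \\
j^*\alpha_*X &\to \pi_*(\mu_S)^\bullet\iota^*X, &
\xi^{\bullet,i}(-, \dots, -; \alpha_*X) &\to \alpha_*(\alpha^*\xi)^{\bullet,i}(\alpha^*-, \dots, \alpha^*-; X),
\end{align*}
where a lower (resp.\@ upper) dot denotes the object supplied by a coCartesian (resp.\@ Cartesian) lift. The four maps above are those induced by the first row on $\Hom_{\id}(-; G)$ and by the second row on $\Hom_{\id}(G; -)$. So the two formulations agree by Yoneda's lemma.
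\end{PAR}

\begin{PAR}\label{ARITY}
For the right-handed notions we fix $m_0 \in \{0, 1\}$ and require $m \ge m_0$ throughout, that is, in (\ref{eqcart}), in its 2-categorical version \ref{DIACOR}, and in (FDer5 right). Everything up to the end of Section~\ref{SECMAIN} holds verbatim for either value of $m_0$. The left-handed notions involve no such choice.
\end{PAR}

\section{Correspondences of diagrams}\label{SECCOR}

\begin{DEF}\label{DEFSPAN}
The multicategory $\Span(\SSS)$ has as objects the pairs $(I, S)$ with $I \in \Dia$ and $S \in \SSS(I)$. A morphism $(I_1, S_1), \dots, (I_n, S_n) \to (J, T)$, called a {\bf correspondence}, is a tuple
\[ x = (A;\ \alpha_1, \dots, \alpha_n;\ \beta;\ f). \]
Here the {\bf apex} $A$ is in $\Dia$, the {\bf input legs} $\alpha_k\colon A \to I_k$ are arbitrary functors, the {\bf output leg} $\beta\colon A \to J$ is an opfibration, and $f \in \Hom_{\SSS(A)}(\alpha_1^*S_1, \dots, \alpha_n^*S_n; \beta^*T)$. If
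\[ y = (B;\ \gamma_1, \dots, \gamma_m;\ \delta;\ g) \]
has $i$-th source $(J, T)$, then
\[ y \circ_i x := (A \times_J B;\ \gamma_1\pr_2, \dots, \underbrace{\alpha_1\pr_1, \dots, \alpha_n\pr_1}_{\text{in place of } \gamma_i\pr_2}, \dots, \gamma_m\pr_2;\ \delta\pr_2;\ \pr_2^*g \circ_i \pr_1^*f). \]
We call $x$ {\bf fibrant} if $(\alpha_1, \dots, \alpha_n)\colon A \to I_1 \times \cdots \times I_n$ is a fibration.
\end{DEF}

Note that $\pr_2$ is an opfibration, being a pull-back of $\beta$. We keep this notation for the constituents of $x$ and $y$ throughout. The lifts of $x$ to $\Span(\DD)$ with sources $(I_k, E_k)$ and target $(J, F)$ form the set
\[ L(x) := \Hom_f(\alpha_1^*E_1, \dots, \alpha_n^*E_n; \beta^*F), \]
and composition of lifts is the map
\begin{equation}\label{eqcomp}
L(y) \times L(x) \to L(y \circ_i x), \qquad (\sigma, \rho) \mapsto \pr_2^*\sigma \circ_i \pr_1^*\rho.
\end{equation}

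\begin{PAR}\label{DIACOR}
The objects and 1-morphisms of the 2-multicategory $\Dcor(\SSS)$ of \cite[\S 5]{HorSix} form the submulticategory of fibrant correspondences in $\Span(\SSS)$. A 2-morphism $x \Rightarrow x'$ is represented by a functor $\kappa\colon A \to A'$ and transformations $\nu_k\colon \alpha_k \Rightarrow \alpha_k'\kappa$ and $\mu\colon \beta'\kappa \Rightarrow \beta$ such that
\begin{equation}\label{eq2mor}
f = \mu_T \circ \kappa^*f' \circ ((\nu_1)_{S_1}, \dots, (\nu_n)_{S_n}).
\end{equation}
Representatives are taken modulo the equivalence relation generated by the following move: $(\kappa, \nu_k, \mu) \sim (\bar\kappa, \bar\nu_k, \bar\mu)$ if there is $\theta\colon \kappa \Rightarrow \bar\kappa$ with $\bar\nu_k = \alpha_k'\theta \circ \nu_k$ and $\mu = \bar\mu \circ \beta'\theta$. The morphism $p$ induces a strict functor $\Dcor(\DD) \to \Dcor(\SSS)$. The formula for the horizontal composition of 2-morphisms will not be needed.

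{\bf (Co)Cartesian 1-morphisms} and {\bf 1-(op)fibrations} \cite[Definitions~2.3--2.5]{HorSix} are defined as in \ref{TESTS}, with the following change. Composition with a 1-morphism $\rho$, and with its image in the base, gives a commutative square of Hom-categories
\begin{equation}\label{eqsquare}
\vcenter{\xymatrix{ \mathcal{A} \ar[r]^{\Phi} \ar[d]_p & \mathcal{A}' \ar[d]^p \\ \mathcal{B} \ar[r] & \mathcal{B}'. }}
\end{equation}
In \ref{TESTS} one asks that $\Phi$ be bijective on the objects of each fiber. Here one asks that the square be {\bf 2-Cartesian}, i.e.\@ that the induced functor from $\mathcal{A}$ to the pseudo-pull-back be an equivalence.
\end{PAR}

The two requirements coincide for a well-known formal reason, cf.\@ \cite[Lemma~2.2]{HorSix} and \cite[\S 3.1]{CLR25}:

\begin{LEMMA}\label{FORGET}
A 1-morphism of $\Dcor(\DD)$ is coCartesian (resp.\@ Cartesian at the $i$-th slot) if and only if the maps (\ref{eqcocart}) (resp.\@ (\ref{eqcart})) obtained by testing it against fibrant correspondences are bijective.
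\end{LEMMA}

\begin{proof}
The vertical functors in (\ref{eqsquare}) are discrete fibrations. Indeed, given a representative of $x \Rightarrow x'$ and $\rho' \in L(x')$, equation (\ref{eq2mor}) in $\DD$ determines the source $\rho \in L(x)$ of its lift. By (\ref{eqnat}) applied to $\theta$, a move does not change $\rho$. So the moves lift as well, and $x \Rightarrow x'$ has exactly one lift with target $\rho'$.

Discrete fibrations lift isomorphisms, so the pseudo-pull-back is equivalent to the strict one. Finally, $\mathcal{A} \to \mathcal{B} \times_{\mathcal{B}'} \mathcal{A}'$ is a morphism of discrete fibrations over $\mathcal{B}$. It is therefore an equivalence if and only if it is bijective on fibers.
\end{proof}

\section{Restriction to reflective subdiagrams}\label{SECREFL}

Let $A \subset A'$ be a full subcategory. A {\bf reflection} of $z \in A'$ is an initial morphism $z \to r(z)$ to an object of $A$. A {\bf coreflection} $r(z) \to z$ is defined dually.

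\begin{LEMMA}\label{RESTRICT}
Let $A \subset A'$ be a full inclusion in $\Dia$, let $\EE$ be a pre-multiderivator, and let $X_1, \dots, X_n, Y \in \EE(A')$. Assume one of the following:
\begin{enumerate}
\item Every object of $A'$ has a reflection, and $Y$ is pulled back along a functor which sends these reflections to identities.
\item Every object of $A'$ has a coreflection, and each $X_k$ is pulled back along a functor which sends these coreflections to identities.
\end{enumerate}
Then restriction $\Hom(X_1, \dots, X_n; Y) \to \Hom(X_1|_A, \dots, X_n|_A; Y|_A)$ is bijective. For $\EE = \DD$, it induces bijections $\Hom_f \to \Hom_{f|_A}$.
\end{LEMMA}

\begin{proof}
Let $e\colon A \to A'$ be the inclusion, and take identities as the (co)reflections of the objects of $A$. In case 1 we get a functor $r\colon A' \to A$ and a transformation $\theta\colon \id \Rightarrow er$ with $re = \id$, $\theta e = \id$ and $\theta_Y = \id$. The map
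\[ \sigma \mapsto r^*\sigma \circ (\theta_{X_1}, \dots, \theta_{X_n}) \]
is a right inverse of $e^*$ by the first two equations, and a left inverse by the third and (\ref{eqnat}). In case 2 we get $\theta\colon er \Rightarrow \id$ with all $\theta_{X_k} = \id$, and the inverse is $\sigma \mapsto \theta_Y \circ r^*\sigma$ for the same reasons. The last assertion follows by applying the first to both $\DD$ and $\SSS$.
\end{proof}

\begin{PROP}\label{REPLACE}
If $\Dcor(\DD) \to \Dcor(\SSS)$ is a 1-opfibration (resp.\@ 1-fibration), then $\Span(\DD) \to \Span(\SSS)$ is an opfibration (resp.\@ fibration).
\end{PROP}

\begin{proof}
Let $x$ be a correspondence. Put $I := I_1 \times \cdots \times I_n$, $\alpha := (\alpha_1, \dots, \alpha_n)$ and $\widetilde{A} := I \times_{/I} A$. The objects of $\widetilde{A}$ are pairs $(a, s\colon u \to \alpha(a))$. Equip $\widetilde{A}$ with the input legs $(a, s) \mapsto u_k$ and the output leg $(a, s) \mapsto \beta(a)$. The former together form a fibration, and the latter is a composite of opfibrations. They restrict to the legs of $x$ on the full subcategory $A \subset \widetilde{A}$ where $s$ is an identity. The morphism $(a, s) \to (a, \id)$ given by $\id_a$ and $s$ is a reflection, and the output leg sends it to an identity. By Lemma~\ref{RESTRICT},~1, the morphism $f$ extends uniquely to $\widetilde{A}$. This gives a fibrant correspondence $\widetilde{x}$ with the same sources and target as $x$, and restriction $L(\widetilde{x}) \to L(x)$ is bijective.

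Now let $x$ and $y$ be composable at the $i$-th slot. We claim that the full inclusion
\[ A \times_J B \ \subset\ \widetilde{A} \times_J \widetilde{B} \]
admits reflections. An object on the right is a tuple $z = (a, s, b, t)$ with $(a, s) \in \widetilde{A}$ and $(b, t) \in \widetilde{B}$, where the $i$-th component of $t$ has the form $t_i\colon \beta(a) \to \gamma_i(b)$. A morphism from $z$ to an object $(a', b')$ on the left amounts to a pair
\[ \varphi\colon a \to a', \quad \psi\colon b \to b' \qquad \text{with} \qquad \beta(\varphi) = \gamma_i(\psi) \circ t_i. \]
Let $\tau\colon a \to a^+$ be a $\beta$-coCartesian lift of $t_i$. Then $\varphi = \varphi'\tau$ for a unique $\varphi'$ over $\gamma_i(\psi)$. Hence $(\tau, \id_b)\colon z \to (a^+, b)$ is a reflection. The output leg of $\widetilde{y} \circ_i \widetilde{x}$ sends it to $\id_{\delta(b)}$.

By (\ref{eqcomp}), restriction commutes with composition:
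\[ \xymatrix{
L(\widetilde{y}) \times L(\widetilde{x}) \ar[r] \ar[d] & L(\widetilde{y} \circ_i \widetilde{x}) \ar[d] \\
L(y) \times L(x) \ar[r] & L(y \circ_i x).
} \]
All three restriction maps are bijective by Lemma~\ref{RESTRICT},~1. In view of Lemma~\ref{FORGET}, a coCartesian lift of $\widetilde{x}$ in $\Dcor(\DD)$ thus restricts to a coCartesian lift of $x$ in $\Span(\DD)$. Likewise, a lift of $\widetilde{y}$ which is Cartesian at the $i$-th slot restricts to such a lift of $y$.
\end{proof}

Lemma~\ref{RESTRICT} also gives base change. The statement is known \cite[Proposition~1.3.23]{HorFib}, and the reduction to fibers is the usual one for derivators, cf.\@ \cite[\S 1]{Gro13}.

\begin{LEMMA}\label{BASECHANGE}
Consider functors $\beta\colon A \to J$ and $\gamma\colon B \to J$, and the projections $\pr_1$, $\pr_2$ of $A \times_J B$.
\begin{enumerate}
\item Assume (FDer3--4 left). If $\beta$ is an opfibration and $\eta$ is a unit for $\beta$, then $\pr_1^*\eta$ is a unit for $\pr_2$.
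\item Assume (FDer3--4 right). If $\gamma$ is a fibration and $\varepsilon$ is a counit for $\gamma$, then $\pr_2^*\varepsilon$ is a counit for $\pr_1$.
\end{enumerate}
\end{LEMMA}

\begin{proof}
1. Write $\eta\colon X \to \beta^*E$. For $j \in J$, coCartesian lifts provide reflections for the inclusion $A_j \subset A \times_{/J} j$ of the fiber, and $\mu$ restricts to an identity on $A_j$. Compose the bijection of (FDer4 left) with restriction to $A_j$, which is bijective by Lemma~\ref{RESTRICT},~1. The result is $h \mapsto \pi^*h \circ \eta|_{A_j}$. So {\em a unit for an opfibration restricts, on each fiber, to a unit for $\pi$.}

Choose a unit $\eta'\colon \pr_1^*X \to \pr_2^*E'$ with $E'$ over $\gamma^*p(E)$. Then $\pr_1^*\eta = \pr_2^*h \circ \eta'$ for a vertical $h\colon E' \to \gamma^*E$. The fiber of the opfibration $\pr_2$ over $b \in B$ is $A_{\gamma(b)}$. On it, both $\pr_1^*\eta$ and $\eta'$ restrict to units, so $b^*h$ is invertible. By (Der2), $h$ is invertible.

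2. The argument above involves only 1-ary morphisms. Reverse all morphisms, in the diagrams as well as in the values of $\DD$ and $\SSS$, and use Lemma~\ref{RESTRICT},~2 for the inclusion $B_j \subset j \times_{/J} B$.
\end{proof}

\section{The axioms as universal properties of lifts}\label{SECMAIN}

\begin{MAIN}\label{MAINTHM}
Let $p\colon \DD \to \SSS$ be a strict morphism between pre-multiderivators which satisfy (Der1) and (Der2). The following are equivalent:
\begin{enumerate}
\item[(a)] $p$ is a left (resp.\@ right) fibered multiderivator;
\item[(b)] $\Dcor(\DD) \to \Dcor(\SSS)$ is a 1-opfibration (resp.\@ 1-fibration) of 2-multicategories;
\item[(c)] $\Span(\DD) \to \Span(\SSS)$ is an opfibration (resp.\@ fibration) of multicategories.
\end{enumerate}
\end{MAIN}

\begin{proof}
{\em (a) $\Rightarrow$ (b), left case.} Let $x$ be fibrant and let sources $E_k$ be given. Choose a coCartesian morphism $c\colon \alpha_1^*E_1, \dots, \alpha_n^*E_n \to X$ over $f$ and a unit $\eta\colon X \to \beta^*F$ with $F$ over $T$. Testing $\eta \circ c \in L(x)$ against $y$ gives the map
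\[ \sigma \ \longmapsto\ \pr_2^*\sigma \circ_i \pr_1^*\eta \ \longmapsto\ (\pr_2^*\sigma \circ_i \pr_1^*\eta) \circ_i \pr_1^*c. \]
By Lemma~\ref{BASECHANGE}, $\pr_1^*\eta$ is a unit for the opfibration $\pr_2$, so the first step is bijective by (FDer5 left). The second is bijective because $\pr_1^*c$ is coCartesian by (FDer0 left). Now apply Lemma~\ref{FORGET}.

\medskip
{\em (a) $\Rightarrow$ (b), right case.} Let $y$ be fibrant with $i$-th source $(J, T)$, and let a target $G$ and sources $F_k$ for $k \neq i$ be given. Choose $c\colon \gamma_1^*F_1, \dots, X, \dots, \gamma_m^*F_m \to \delta^*G$ over $g$, Cartesian at the $i$-th slot, and a counit $\varepsilon\colon \gamma_i^*F \to X$ with $F$ over $T$. Testing $c \circ_i \varepsilon \in L(y)$ against $x$ gives the map
\[ \rho \ \longmapsto\ \pr_2^*\varepsilon \circ \pr_1^*\rho \ \longmapsto\ \pr_2^*c \circ_i (\pr_2^*\varepsilon \circ \pr_1^*\rho). \]
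Since $y$ is fibrant, $\gamma_i$ is a fibration. By Lemma~\ref{BASECHANGE}, $\pr_2^*\varepsilon$ is a counit for $\pr_1$, so the first step is bijective by (FDer5 right). The second is bijective by (FDer0 right), because $\pr_2$ is an opfibration. Again apply Lemma~\ref{FORGET}.

\medskip
{\em (b) $\Rightarrow$ (c)} is Proposition~\ref{REPLACE}.

\medskip
For the last implication let $\alpha\colon I \to J$, $S$ and $X$ be as in \ref{AXIOMS}. For a morphism $\xi$ of $\SSS(J)$ put
\[ \langle \xi \rangle := (J;\ \id, \dots, \id;\ \id;\ \xi). \]
The lifts of $\langle \xi \rangle$ are just the morphisms of $\DD(J)$ over $\xi$. Since (co)Cartesian lifts and (co)units are unique up to vertical isomorphism, it suffices to verify each axiom for one choice of them.

\medskip
{\em (c) $\Rightarrow$ (a), left case.}

(FDer0) Let $\xi$ have target $S$ and let $c$ be a coCartesian lift of $\langle \xi \rangle$ with given sources. For $g$ in $\SSS(I)$ with $i$-th source $\alpha^*S$, test $c$ against $(I; \id, \dots, \alpha, \dots, \id; \id; g)$, with $\alpha$ in the $i$-th slot. The resulting bijection is $\sigma \mapsto \sigma \circ_i \alpha^*c$, where the target and the other sources of $\sigma$ are arbitrary. So $\alpha^*c$ is coCartesian in $\DD(I)$. The case $\alpha = \id$ shows that $c$ is coCartesian in $\DD(J)$.

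(FDer3) and (FDer4) Let $\iota$ and $\lambda$ be the projections of $I \times_{/J} J$ to $I$ and $J$, and let $\mu\colon \alpha\iota \Rightarrow \lambda$ be the canonical transformation. Take a coCartesian lift $\rho\colon \iota^*X \to \lambda^*E$ of
\[ (I \times_{/J} J;\ \iota;\ \lambda;\ \mu_S)\colon (I, \alpha^*S) \to (J, S). \]
The full inclusion $I \subset I \times_{/J} J$ has the coreflections $(a, \alpha(a), \id) \to (a, j, s)$ given by $\id_a$ and $s$, and $\iota$ sends them to identities. By Lemma~\ref{RESTRICT},~2, restriction
\[ \Hom_{\mu_S}(\iota^*X; \lambda^*G) \to \Hom_{\id}(X; \alpha^*G) \]
is bijective. Put $\eta := \rho|_I$. Then $\rho = \mu_E \circ \iota^*\eta$, since both sides restrict to $\eta$. Testing $\rho$ against $\langle \id_S \rangle$ and restricting to $I$ shows that $\eta$ is a unit. Now test $\rho$ against $(\cdot\,; j; \id; \id_{j^*S})$. The composite has apex $I \times_{/J} j$, and the resulting bijection is $h \mapsto \pi^*h \circ \mu_E \circ \iota^*\eta$. This is (FDer4 left).

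(FDer5) If $\alpha$ is an opfibration, then $(I; \id; \alpha; \id_{\alpha^*S})$ is a correspondence $(I, \alpha^*S) \to (J, S)$. Let $\eta\colon X \to \alpha^*E$ be a coCartesian lift. Testing it against $\langle \xi \rangle$ shows that $h \mapsto \alpha^*h \circ_i \eta$ is bijective. For $\xi = \id_S$ this says that $\eta$ is a unit, and for general $\xi$ it is (FDer5 left).

\medskip
{\em (c) $\Rightarrow$ (a), right case.}

(FDer0) Let $\xi$ have $i$-th source $S$, and let $c$ be a lift of $\langle \xi \rangle$, Cartesian at the $i$-th slot, with given target and other sources. For an opfibration $\alpha$ and $f$ in $\SSS(I)$ with target $\alpha^*S$, test $c$ against $(I; \id, \dots, \id; \alpha; f)$. The resulting bijection is $\rho \mapsto \alpha^*c \circ_i \rho$, where the sources of $\rho$ are arbitrary. So $\alpha^*c$ is Cartesian at the $i$-th slot in $\DD(I)$. The case $\alpha = \id$ shows the same for $c$ in $\DD(J)$.

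(FDer3) and (FDer5) For arbitrary $\alpha$, let $\varepsilon\colon \alpha^*E \to X$ be a Cartesian lift of
\[ (I;\ \alpha;\ \id;\ \id_{\alpha^*S})\colon (J, S) \to (I, \alpha^*S). \]
Testing it against $\langle \xi \rangle$ shows that $h \mapsto \varepsilon \circ \alpha^*h$ is bijective. For $\xi = \id_S$ this says that $\varepsilon$ is a counit, and for general $\xi$ it is (FDer5 right).

(FDer4) Let $\lambda\colon j \times_{/J} J \to J$ and $\mu\colon j\pi \Rightarrow \lambda$ be the canonical data. Test the same $\varepsilon$ against
\[ x = (j \times_{/J} J;\ \pi;\ \lambda;\ \mu_S)\colon (\cdot, j^*S) \to (J, S). \]
Apply Lemma~\ref{RESTRICT},~2 to the inclusion of the initial object of $j \times_{/J} J$. It shows that each lift of $x$ from $G$ to $E$ is $\mu_E \circ \pi^*h$ for a unique vertical $h\colon G \to j^*E$. The composite has apex $j \times_{/J} I$, and the resulting bijection is $h \mapsto \iota^*\varepsilon \circ \mu_E \circ \pi^*h$. This is (FDer4 right).
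\end{proof}

\begin{REM}
The proof explains why $\alpha$ is required to be an opfibration in exactly two of the axioms, (FDer5 left) and (FDer0 right). These are the two places where $\alpha$ occurs as an output leg.
\end{REM}

\section{0-ary morphisms in the right case}\label{SECNULL}

\begin{PAR}\label{MIXED}
In \cite{HorFib} the axiom (FDer5 right) is expressed through the functors $\xi^{\bullet,i}$, and is therefore imposed only for $m \ge 1$. The definition of Cartesian 1-morphisms in \cite{HorSix} does not exclude $m = 0$. Suppose both are taken literally. Main theorem~\ref{MAINTHM} with $m_0 = 0$ shows that (b) still implies (a), and that (b) is equivalent to the right axioms with their 0-ary instances included. These instances are not automatic.
\end{PAR}

\begin{EX}\label{COUNTER}
For a set $N$, let $\EE_N(I)$ be the multicategory with one object, with the identity as its only morphism of positive arity, and with the maps $\pi_0(I) \to N$ as 0-ary morphisms. This defines a pre-multiderivator satisfying (Der1) and (Der2). Consider $p\colon \EE_{\{0,1\}} \to \EE_{\{0\}}$. Identities are Cartesian, and all sets of 1-ary morphisms are singletons. So $p$ satisfies (FDer0 right), (FDer3--4 right), and (FDer5 right) for $m \ge 1$.

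The fibrant correspondence $(\cdot \amalg \cdot\,; \pi; \id; \id)$ has exactly one lift. Test it against the 0-ary correspondence whose apex and target diagram are both $\cdot$. This gives the diagonal $\{0,1\} \to \{0,1\}^2$, which is not bijective. By Lemma~\ref{FORGET}, (b) fails if $m = 0$ is admitted.
\end{EX}

\begin{REM}
The choice of $m_0$ is irrelevant if $\SSS$ has no 0-ary morphisms. It is also irrelevant if (FDer0 left) holds, in particular for multiderivators which are both left and right fibered. Indeed, let $\xi$ be 0-ary and let $U$ be the target of a coCartesian lift of $\xi$. Composition with this lift identifies the map (\ref{eqcart}) for $g = \xi$ with the same map for $g = \id$ and $G_1 = U$. Since $\alpha^*$ preserves the lift, the map of (FDer5 right) for $\xi$ is likewise identified with the bijection $\Hom_{\id}(U; E) \to \Hom_{\id}(\alpha^*U; X)$. In these cases the theorem therefore also holds under the literal reading of \ref{MIXED}.
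\end{REM}

\end{document}
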